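\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\ind}{\mathbf 1}
\setlist[enumerate]{label=(\roman*),nosep,leftmargin=*}

\title{\Large\bfseries Extreme polymatroids: doubly exponential singleton ratios\\[0.25em]
and the cost of approximate implication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csirmaz (arXiv:2604.23634, 2026) asked how large the ratio of two
singleton values of a reduced polymatroid on $n$ elements can be.
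Kenig and Suciu (\emph{Log. Methods Comput. Sci.} \textbf{18} (2022))
left open how much an implication between conditional independence
statements can amplify errors in its hypotheses. We show that both
quantities are $2^{\Theta(2^n)}$. The first was known to lie between
$\Omega(n/\log n)$ and $2^{2^n}$, and was conjectured to be far below
the upper bound. We refute this conjecture with an extreme polymatroid
whose singleton ratio exceeds $2^{2^{n-7}}$. Its base polytope is
Minkowski indecomposable and doubly exponentially elongated.
For the second quantity, we give an explicit implication, valid for
all polymatroids, that amplifies errors by the factor $2^{2^{n-6}}$.
A factor $2^{2^{n-O(\log n)}}$ is needed even for entropy functions of
random variables, so non-Shannon inequalities cannot remove the doubly
exponential growth. The proofs take an exchange between edges and
triangles, like the one behind the cut formula of Wang, Wang, and Yue, and iterate
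it along a Gray code.
\end{abstract}

\section{Introduction}

Let $N$ be a set with $n$ elements. A \emph{polymatroid} on $N$ is an
increasing function $f:2^N\to\R$ such that $f(\varnothing)=0$ and
$f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq N$.
A \emph{summand} of $f$ is a polymatroid $g$ for which $f-g$ is also
a polymatroid. A nonzero polymatroid is \emph{extreme} if each of its
summands is a multiple of it. We write unions by juxtaposition and
omit the braces around singletons. For $A,B,C\subseteq N$, put
\[
 f(A\mid C)=f(AC)-f(C),\qquad
 I_f(A;B\mid C)=f(A\mid C)-f(A\mid BC).
\]
We call a triple $\sigma=(A;B\mid C)$ a \emph{statement}, write
$f(\sigma)=I_f(A;B\mid C)$, and say that $f$ \emph{satisfies} $\sigma$
if $f(\sigma)=0$. An empty $C$ is left out of the notation.
When $f$ is the entropy function of a family of random variables,
$f(\sigma)$ is a conditional mutual information, and $\sigma$
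expresses conditional independence.

The problem of describing the extreme polymatroids goes back to
Edmonds~\cite{Edmonds}. Nguyen~\cite{Nguyen} showed that rank
functions of connected matroids are extreme, and Loho, Padrol, and
Poullot~\cite{LPP} constructed doubly exponentially many extreme rays.
Less is known about the values that an extreme polymatroid can take.
Cramer's rule bounds their ratios by $2^{2^n}$; see
\cite{Csirmaz26}, and \cite{HY} for related estimates.
Matroids give no evidence that such a bound is needed, since their
values are integers between $0$ and $n$.

We consider two questions that depend on the true size of these
ratios. The first, due to Csirmaz~\cite{Csirmaz26}, concerns
decompositions that discard everything unrelated to one element.
The second, from Kenig and Suciu~\cite{KS}, concerns reasoning from
independence assumptions that hold only approximately. In both cases
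we show that the determinant bound is correct up to a constant factor
in the exponent.

For the first question, fix $a\in N$. A polymatroid $g$ does not depend
on $a$ precisely when $g(a)=0$. A polymatroid is \emph{$a$-reduced} if
it has no nonzero summand of this kind. Put
\[
 \lambda_n=\sup\{f(b): f\text{ is $a$-reduced},\ f(a)=1,\
                       b\in N\setminus a\}.
\]
Csirmaz proved that $\Omega(n/\log n)\le\lambda_n\le2^{2^n}$, posed
the problem of narrowing the gap, and conjectured that the true growth
is significantly smaller than the upper bound~\cite{Csirmaz26}.
Our first theorem shows that the growth is doubly exponential.

\begin{theorem}\label{thm:ratio}
For every $n\ge7$, there are an extreme polymatroid $g$ on $n$ elements
and elements $a,b$ such that
\[
 g(b)>2^{2^{n-7}}g(a)>0.
\]
Moreover, $2^{n-7}<\log_2\lambda_n\le2^n-2$.
\end{theorem}

The theorem has an arithmetic and a geometric consequence. To state
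the latter, recall that the \emph{base polytope} $B(g)$ consists of the
vectors $x\in\R^N$ with $\sum_{i\in S}x_i\le g(S)$ for all
$S\subseteq N$, with equality for $S=N$. A polytope is
\emph{indecomposable} if each of its Minkowski summands is a translate
of a nonnegative multiple of it.

\begin{corollary}\label{cor:polytope}
Let $g$ be as in Theorem~\ref{thm:ratio}. Every integer-valued positive
multiple of $g$ takes a value larger than $2^{2^{n-7}}$.
The polytope $B(g)$ is indecomposable, and its widths in two coordinate
directions are positive and have ratio larger than $2^{2^{n-7}}$.
\end{corollary}

For the second question, let $\Sigma$ be a set of statements and write
$h(\Sigma)=\sum_{\sigma\in\Sigma}h(\sigma)$. We write
$\Sigma\Rightarrow\tau$ if every polymatroid satisfying all of $\Sigma$
also satisfies $\tau$. These are the implications that follow from the
Shannon inequalities. Let $\kappa_n$ be the least number such that
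\begin{equation}\label{eq:relax}
 h(\tau)\le\kappa_n\,h(\Sigma)
\end{equation}
for every implication $\Sigma\Rightarrow\tau$ on $n$ elements and every
polymatroid $h$. Kenig and Suciu~\cite{KS} proved that
$\kappa_n\le(2^n)!$ and exhibited an implication requiring the factor
$3$. They also showed that a quadratic factor suffices when the
hypotheses are functional or multivalued dependencies. A closely related
multiplier occurs in Studen\'y's test for implication between structural
imsets~\cite[Chapter~6]{Studeny}. The next theorem gives the order of
growth in the general case.

\begin{theorem}\label{thm:relax}
For every $n\ge6$, we have $2^{n-6}\le\log_2\kappa_n\le2^n-2$.
\end{theorem}

Not every polymatroid is an entropy function, or even a limit of entropy
functions. It is therefore conceivable that a much smaller factor
suffices in~\eqref{eq:relax} for actual probability distributions.
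Our last theorem excludes this, at the price of a polynomial loss
in the exponent.

\begin{theorem}\label{thm:entropic}
For every sufficiently large $n$, there are an integer
$L\ge2^{n-6}/n^{26}$ and $n$ finite random variables whose entropy
function $h$, measured in bits, has the following properties.
\begin{enumerate}
\item There is an implication $\Sigma\Rightarrow\tau$ with
$h(\tau)=2^Lh(\Sigma)>0$.
\item There are elements $a,b$ with $h(a)=1$ such that
$g(b)\ge2^Lg(a)$ for every polymatroid $g$ that satisfies all
statements satisfied by $h$.
\end{enumerate}
The random variables are $\F_2$-linear functions of independent
uniform bits.
\end{theorem}

The mechanism resembles one in the work of Wang, Wang, and Yue~\cite{WWY} on
monotonic decompositions of cut functions, which builds on that of
B\'erczi, Geh\'er, Imolay, Lov\'asz, and Schwarcz~\cite{BGILS}.
For a nonempty set $Q$, let $C_Q(S)=\ind_{\{S\cap Q\ne\varnothing\}}$.
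Their optimal decompositions arise by replacing the functions $C_e$ on
the edges of a triangle $T$ by $2C_T$. This preserves singleton values,
because each vertex meets two edges. Optimality is proved in~\cite{WWY}
by showing that vanishing second differences leave room only for terms
on vertices, edges, and triangles. We make a similar exchange at some
of the vertices only. For $T=\{u,v,w\}$, consider
\begin{equation}\label{eq:exchange}
 C_{uv}+C_{vw},\qquad 2C_T,\qquad 2(C_{uv}+C_{vw}).
\end{equation}
The first two functions agree at $v$, and the last two agree at $u$
and $w$. A round trip through the triangle thus doubles the scale, and
each step can be enforced by vanishing second differences. We place one
function of this kind at every subset of the remaining elements and
visit these subsets in the order of a Gray code. The unwanted second
differences among those elements are absorbed by a concave function of
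cardinality, as in~\cite[Theorem~2.5]{WWY}.

Section~\ref{sec:prelim} records the standard facts and turns
\eqref{eq:exchange} into a doubling principle.
Section~\ref{sec:ratio} realizes it on the whole Boolean lattice and
proves Theorem~\ref{thm:ratio} and Corollary~\ref{cor:polytope}.
Section~\ref{sec:relax} deduces Theorem~\ref{thm:relax}, constructs the
random variables of Theorem~\ref{thm:entropic}, and states what remains
open.

\section{Preliminaries}\label{sec:prelim}

For any real-valued set function $h$, the quantity $I_h(A;B\mid C)$
is symmetric in $A,B$ and obeys the chain rule
\begin{equation}\label{eq:chain}
 I_h(A;BB'\mid C)=I_h(A;B\mid C)+I_h(A;B'\mid BC).
\end{equation}
If $h$ is a polymatroid on $N$, then
\begin{equation}\label{eq:basic}
 0\le I_h(A;B\mid C)\le h(A\mid C)\le h(A)\le h(N).
\end{equation}
The value of a statement is linear in $h$ and nonnegative on
polymatroids. Hence a summand of a polymatroid $f$ satisfies every
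statement that $f$ satisfies. We use the following standard facts.

\begin{lemma}[{\cite[Chapter~44]{Schrijver}, \cite[Chapter~14]{Yeung}}]
\label{lem:standard}
\leavevmode
\begin{enumerate}
\item A function $f:2^N\to\R$ with $f(\varnothing)=0$ is a polymatroid
if and only if $f(i\mid N\setminus i)\ge0$ for all $i$, and
$I_f(i;j\mid S)\ge0$ for all distinct $i,j$ and all
$S\subseteq N\setminus ij$.
\item The polymatroids on $N$ form a pointed polyhedral cone.
In particular, each is a finite sum of extreme polymatroids.
\item The functions $C_Q$ and the entropy functions of finite random
variables are polymatroids.
\end{enumerate}
\end{lemma}

Both upper bounds come from the determinant estimate mentioned in the
introduction. It is not new~\cite{Csirmaz26}, but we include its short
proof.

\begin{lemma}\label{lem:hadamard}
Every extreme polymatroid on $n\ge2$ elements is a positive multiple of
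an integer-valued polymatroid with values at most $2^{2^n-2}$.
\end{lemma}

\begin{proof}
Use the $D=2^n-1$ values on nonempty sets as coordinates. An extreme
polymatroid spans the kernel of a $(D-1)\times D$ matrix of full rank
whose rows are among the inequalities in Lemma~\ref{lem:standard}(i).
This kernel is also spanned by the vector of signed maximal minors.
Each row has at most four nonzero entries, all equal to $\pm1$, so its
Euclidean norm is at most $2$. By Hadamard's inequality, the minors
are integers of absolute value at most $2^{D-1}$.
\end{proof}

We now develop the doubling principle. Let $T=\{u,v,w\}$, put
$T_i=T\setminus i$, and let $Y$ be a finite set disjoint from $T$.
We call the subsets of $Y$ \emph{addresses}. For a set function $h$ on
$T\cup Y$, its \emph{slice} at an address $Z$ is the function
$A\mapsto h(A\mid Z)$ on $2^T$. For $i\in T$, define
\[
 \rho_i(Z)=I_h(i;T_i\mid Z)=h(i\mid Z)-h(i\mid ZT_i).
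\]
Thus $\rho_i(Z)$ is the total decrease of the marginal value of $i$
across the slice. The next lemma gives two ways to relate these numbers
within a slice, and one way to carry them to another slice.

\begin{lemma}\label{lem:triangle}
Let $h$ be a set function on $T\cup Y$, and let $Z\subseteq Z'\subseteq Y$.
\begin{enumerate}
\item If $h$ satisfies $(u;w\mid Z)$ and $(u;w\mid Zv)$, then
$\rho_v(Z)=\rho_u(Z)+\rho_w(Z)$.
\item If $h$ satisfies $(u;v\mid Zw)$, $(u;w\mid Zv)$, and
$(v;w\mid Zu)$, then $\rho_u(Z)=\rho_v(Z)=\rho_w(Z)$.
\item If $i\in T$ and $h$ satisfies $(i;Z'\setminus Z\mid Z)$ and
$(i;Z'\setminus Z\mid ZT_i)$, then $\rho_i(Z)=\rho_i(Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule~\eqref{eq:chain} gives
\[
 \begin{aligned}
 \rho_u(Z)&=I_h(u;w\mid Z)+I_h(u;v\mid Zw),\\
 \rho_w(Z)&=I_h(v;w\mid Z)+I_h(u;w\mid Zv),\\
 \rho_v(Z)&=I_h(v;w\mid Z)+I_h(u;v\mid Zw),
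 \end{aligned}
\]
and (i) follows. Under the hypothesis of (ii), the chain rule gives
$\rho_i(Z)=I_h(i;j\mid Z)$ for all distinct $i,j\in T$. The right-hand
side is symmetric in $i,j$, which proves (ii). The hypothesis of (iii)
says that $h(i\mid Z)=h(i\mid Z')$ and
$h(i\mid ZT_i)=h(i\mid Z'T_i)$. Subtracting these equalities proves (iii).
\end{proof}

A \emph{track} consists of addresses $Z_0,\ldots,Z_{2L}$, any two
consecutive ones being comparable under inclusion, together with a set
$P\subseteq\{1,3,\ldots,2L-1\}$. Put $J_t=\{v\}$ for even $t$ and
$J_t=\{u,w\}$ for odd $t$. The \emph{system} $\Sigma_0$ of the track
consists of the following statements:
\begin{enumerate}[label=(\alph*)]
\item the two statements in Lemma~\ref{lem:triangle}(i) for $Z=Z_t$,
whenever $t\notin P$;
\item the three statements in Lemma~\ref{lem:triangle}(ii) for $Z=Z_t$,
whenever $t\in P$;
\item the two statements in Lemma~\ref{lem:triangle}(iii) for
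$\{Z,Z'\}=\{Z_t,Z_{t+1}\}$, whenever $t<2L$ and $i\in J_t$.
\end{enumerate}
With $k(t)=|P\cap\{0,\ldots,t\}|$, the \emph{model slices} of the
track are the polymatroids on $T$ given by
\begin{equation}\label{eq:model}
 r_t=\begin{cases}
  2^{k(t)}(C_{uv}+C_{vw}),&t\notin P,\\
  2^{k(t)}C_T,&t\in P.
 \end{cases}
\end{equation}
Around each index in $P$, they run through a multiple of
\eqref{eq:exchange}. Their marginal values are determined by
\begin{equation}\label{eq:marginals}
 \begin{aligned}
 (C_{uv}+C_{vw})(v\mid A)&=2-|A|,\\
 (C_{uv}+C_{vw})(i\mid A)&=\ind_{\{v\notin A\}}&&(i\in\{u,w\}),\\
 C_T(i\mid A)&=\ind_{\{A=\varnothing\}}&&(i\in T),
 \end{aligned}
\end{equation}
where $A$ is a subset of $T$ not containing the element being added.

\begin{proposition}\label{prop:doubling}
Fix a track, and let $h$ be a set function on $T\cup Y$.
\begin{enumerate}
\item If $h$ satisfies $\Sigma_0$, then
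$\rho_v(Z_{2L})=2^{|P|}\rho_v(Z_0)$.
\item Suppose that
\[
 h(A\mid Z_t)=r_t(A)+\sum_{i\in A}c_{i,t}
 \qquad(A\subseteq T,\ 0\le t\le2L),
\]
where $c_{i,t}=c_{i,t+1}$ whenever $t<2L$ and $i\in J_t$.
Then $h$ satisfies $\Sigma_0$, and $\rho_v(Z_0)=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t<2L$ be even. We apply Lemma~\ref{lem:triangle} four times.
By (c), $\rho_v(Z_{t+1})=\rho_v(Z_t)$. By (a) or (b),
\[
 \rho_u(Z_{t+1})+\rho_w(Z_{t+1})=
 \begin{cases}
  \rho_v(Z_{t+1}),&t+1\notin P,\\
  2\rho_v(Z_{t+1}),&t+1\in P.
 \end{cases}
\]
By (c), the left-hand side equals $\rho_u(Z_{t+2})+\rho_w(Z_{t+2})$.
Since $t+2$ is even, it is not in $P$, and (a) identifies this sum with
$\rho_v(Z_{t+2})$. Induction proves (i).

For (ii), the constants $c_{i,t}$ cancel from the statements in (a)
and (b) and from $\rho_v(Z_0)$. Formula~\eqref{eq:marginals} then shows
that these statements hold and that $\rho_v(Z_0)=2$. It also gives
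\[
 h(i\mid Z_t)=r_t(i)+c_{i,t},\qquad h(i\mid Z_tT_i)=c_{i,t}.
\]
To verify (c), it therefore suffices to check that $r_t(i)=r_{t+1}(i)$
for $i\in J_t$. If $t+1\in P$, then $i=v$ and both values equal
$2^{k(t)+1}$. If $t\in P$, then $i\in\{u,w\}$ and both values equal
$2^{k(t)}$. In the remaining case $r_t=r_{t+1}$.
\end{proof}

\section{Singleton ratios of extreme polymatroids}\label{sec:ratio}

Proposition~\ref{prop:doubling} is useful only if the model slices fit
together into a polymatroid. Marginal values must decrease along every
inclusion of addresses, including those that the track does not use.
We arrange this by choosing constants $c_{i,t}$ that decrease steeply
along all inclusions except the ones on which they must be equal.
We first show that the reflected Gray code~\cite[Section~7.2.1.1]{Knuth}
permits such a choice. We then construct the polymatroid and attach
the element $a$.

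Let $Y=\{y_1,\ldots,y_m\}$. For $0\le t<2^m$, write
$t=\sum_{j=0}^m t_j2^j$ in binary, and put
\[
 G_t=\{y_j:1\le j\le m,\ t_{j-1}\ne t_j\}.
\]
An \emph{edge} is a pair of addresses $\{Z,Zy\}$ with $y\notin Z$.
For a nonempty address $Z$, let $\mu(Z)$ be the least $j$ with
$y_j\in Z$. Define
\[
 \theta_v(Z)=|Z\setminus y_1|,\qquad
 \theta_u(Z)=\theta_w(Z)=
 \sum_{\substack{y_j\in Z\\ j\ne\mu(Z)+1}}2^{m-j},
\]
with $\theta_i(\varnothing)=0$. All three functions take integer values
between $0$ and $2^m$. The second formula reflects a fact familiar from
discrete Morse theory: a matching selected by a decision tree is
acyclic~\cite{Forman}.

\begin{lemma}\label{lem:gray}
\leavevmode
\begin{enumerate}
\item The sequence $G_0=\varnothing,G_1,\ldots,G_{2^m-1}$ lists every
address once, and consecutive terms form an edge.
\item If $m\ge3$ and $t\equiv5\pmod8$, then $G_{t-1}\subset G_t$ and
$G_{t+1}\subset G_t$.
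\item For $i\in T$ and every edge $\{Z,Zy\}$, we have
$\theta_i(Zy)\ge\theta_i(Z)$. Equality holds if and only if the edge is
$\{G_t,G_{t+1}\}$ for some $t$ with $i\in J_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t_m=0$, the set $G_t$ determines all digits of $t$, and
$|G_t|\equiv t\pmod2$. Let $t<2^m-1$, and let $e$ be the least index
with $t_e=0$. Adding one to $t$ changes exactly the digits
$t_0,\ldots,t_e$, so $G_{t+1}=G_t\mathbin\triangle\{y_{e+1}\}$.
For even $t$ we have $e=0$, and for odd $t$ we have $e=\mu(G_t)$. Thus
\begin{equation}\label{eq:step}
 G_{t+1}=\begin{cases}
  G_t\mathbin\triangle\{y_1\},&t\text{ even},\\
  G_t\mathbin\triangle\{y_{\mu(G_t)+1}\},&t\text{ odd}.
 \end{cases}
\end{equation}
This proves (i). If $t\equiv5\pmod8$, then $(t_0,t_1,t_2)=(1,0,1)$, so
$y_1,y_2\in G_t$. By~\eqref{eq:step}, $G_{t-1}=G_t\setminus y_1$ and
$G_{t+1}=G_t\setminus y_2$, proving (ii).

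The function $\theta_v$ is constant on the edges in direction $y_1$
and increases on all other edges. By (i) and~\eqref{eq:step}, the
former are exactly the edges $\{G_t,G_{t+1}\}$ with $t$ even.

Now consider $\theta_u$ on an edge $\{Z,Zy_j\}$. If $Z$ is empty or
$j<\mu(Z)$, then $\theta_u(Z)<2^{m-j}\le\theta_u(Zy_j)$.
If $j>\mu(Z)+1$, then $\theta_u$ increases by $2^{m-j}$.
If $j=\mu(Z)+1$, then it is unchanged. In this last case both endpoints
have the same value of $\mu$, which is less than $m$. One endpoint has
odd cardinality, so it is $G_t$ for an odd $t$, and $t<2^m-1$ because
$G_{2^m-1}=\{y_m\}$. The other endpoint is $G_{t+1}$
by~\eqref{eq:step}. Conversely, \eqref{eq:step} shows that every edge
$\{G_t,G_{t+1}\}$ with $t$ odd falls under this case.
\end{proof}

For $m\ge3$, the \emph{Gray track} has the addresses $Z_t=G_t$,
$0\le t\le2L=2^m-2$, and its set $P$ consists of the indices congruent
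to $5$ modulo $8$. Put $K=|P|=2^{m-3}$. We extend~\eqref{eq:model} to
the one remaining address by setting $r_{2^m-1}=r_{2^m-2}$.
For $m=3$, the data are as follows, where addresses are listed by their
indices and $s=C_{uv}+C_{vw}$.
\[
 \begin{array}{c|cccccccc}
 t&0&1&2&3&4&5&6&7\\ \hline
 G_t&\varnothing&1&12&2&23&123&13&3\\
 r_t&s&s&s&s&s&2C_T&2s&2s\\
 \theta_v(G_t)&0&0&1&1&2&2&1&1\\
 \theta_u(G_t)&0&4&4&2&2&5&5&1
 \end{array}
\]

\begin{proposition}\label{prop:realize}
For $m\ge3$, there is a polymatroid $F$ on $T\cup Y$ that satisfies the
system $\Sigma_0$ of the Gray track and has
\[
 I_F(v;uw)=2,\qquad I_F(v;u)=I_F(v;w)=1.
\]
\end{proposition}

\begin{proof}
Write $r_Z=r_t$ when $Z=G_t$, and put $M=2^{K+1}$.
By~\eqref{eq:marginals}, every marginal value $r_Z(i\mid A)$ lies in
$[0,M]$. For $A\subseteq T$ and $Z\subseteq Y$, define
\[
 F_0(AZ)=r_Z(A)+M\sum_{i\in A}\bigl(2^m-\theta_i(Z)\bigr).
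\]
This function is nonnegative; let $M'$ be its maximum. Let
$q(j)=\sum_{l=0}^{j-1}(m-l)$ for $0\le j\le m$, and set
\[
 F(AZ)=F_0(AZ)+2M'q(|Z|).
\]
Then $F(\varnothing)=0$, and the slice of $F$ at $Z$ is
$A\mapsto F_0(AZ)$. By Lemma~\ref{lem:gray}(iii), the constants
$c_{i,t}=M(2^m-\theta_i(G_t))$ meet the hypothesis of
Proposition~\ref{prop:doubling}(ii). Hence $F$ satisfies $\Sigma_0$.
The three displayed values follow from~\eqref{eq:marginals}, since
$G_0=\varnothing$ and $r_0=C_{uv}+C_{vw}$.

It remains to check the inequalities of Lemma~\ref{lem:standard}(i).
The marginal values of the elements of $T$ are nonnegative because
$\theta_i\le2^m$. The increments of $q$ are at least one, so the
marginal values of the elements of $Y$ are at least $2M'-M'\ge0$.

For distinct $i,j\in T$, we have
$I_F(i;j\mid AZ)=I_{r_Z}(i;j\mid A)\ge0$.
For distinct $y,y'\in Y$, we use $0\le F_0\le M'$ and
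$2q(j+1)-q(j)-q(j+2)=1$ to obtain
\[
 I_F(y;y'\mid AZ)=I_{F_0}(y;y'\mid AZ)+2M'\ge0.
\]

Finally, let $i\in T\setminus A$ and $y\in Y\setminus Z$. Then
\[
 I_F(i;y\mid AZ)=r_Z(i\mid A)-r_{Zy}(i\mid A)
                 +M\bigl(\theta_i(Zy)-\theta_i(Z)\bigr).
\]
If $\theta_i(Zy)>\theta_i(Z)$, this is nonnegative by the choice of $M$.
Otherwise, Lemma~\ref{lem:gray}(iii) shows that the last term vanishes
and that $\{Z,Zy\}=\{G_t,G_{t+1}\}$ with $i\in J_t$.
There are three cases.

If neither $t$ nor $t+1$ lies in $P$, then $r_Z=r_{Zy}$ and the
expression is zero. If $t+1\in P$, then $i=v$, and
Lemma~\ref{lem:gray}(ii) gives $Zy=G_{t+1}$. The expression becomes
\[
 2^{k(t)}\bigl(2-|A|-2\cdot\ind_{\{A=\varnothing\}}\bigr)\ge0.
\]
If $t\in P$, then $i\in\{u,w\}$, and the same lemma gives $Zy=G_t$.
The expression becomes
\[
 2^{k(t)}\bigl(\ind_{\{v\notin A\}}-\ind_{\{A=\varnothing\}}\bigr)\ge0.
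\]
Thus $F$ is a polymatroid.
\end{proof}

The singleton values of $F$ are all large. To obtain a small one, we
add an element that is tied to the first slice alone. It is attached in
the way a secret is attached to its shares in~\cite{Csirmaz97}: its
marginal value is one outside an upward closed family and zero on
that family.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Put $m=n-4$, take $F$ from Proposition~\ref{prop:realize}, and let
$N=T\cup Y\cup\{a\}$. Let $\U$ be the family of all subsets of
$T\cup Y$ other than
\[
 \varnothing,\quad\{u\},\quad\{v\},\quad\{w\},\quad\{u,w\}.
\]
It is upward closed, so its indicator $\chi$ is increasing. Define
\[
 f(S)=F(S)+\chi(S),\qquad f(Sa)=F(S)+1\qquad(S\subseteq T\cup Y).
\]

We claim that $f$ is a polymatroid. It vanishes at the empty set.
The marginal value $f(a\mid S)=1-\chi(S)$ is nonnegative and decreasing
in $S$, and the other marginal values are nonnegative because $F$ and
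$\chi$ are increasing. For distinct $i,j\in T\cup Y$ and
$S\subseteq(T\cup Y)\setminus ij$, we have
\[
 I_f(i;j\mid Sa)=I_F(i;j\mid S),\qquad
 I_f(i;j\mid S)=I_F(i;j\mid S)+I_\chi(i;j\mid S).
\]
The term $I_\chi(i;j\mid S)$ is negative only if $Si,Sj\notin\U$ and
$Sij\in\U$, and then it equals $-1$. This happens only when
$S=\varnothing$ and $\{i,j\}$ is $\{u,v\}$ or $\{v,w\}$. In both cases
$I_F(i;j)=1$. This proves the claim, and also shows that $f$ satisfies
\begin{equation}\label{eq:input}
 (v;j),\qquad(a;v),\qquad(a;j),\qquad(a;a\mid vj)
 \qquad(j\in\{u,w\}).
\end{equation}

Since $f(a)=1$, Lemma~\ref{lem:standard}(ii) provides an extreme summand
$g$ of $f$ with $g(a)>0$. It satisfies every statement satisfied by $f$.
Put $h(S)=g(S\mid a)$ for $S\subseteq T\cup Y$. For
$(A;B\mid C)\in\Sigma_0$, we have $I_f(A;B\mid Ca)=I_F(A;B\mid C)=0$,
and therefore $I_h(A;B\mid C)=I_g(A;B\mid Ca)=0$. Thus $h$ satisfies
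$\Sigma_0$. For $j\in\{u,w\}$, the statements~\eqref{eq:input} give
\[
 \begin{aligned}
 I_h(v;j)&=g(va)+g(ja)-g(vja)-g(a)\\
         &=g(v)+g(j)+g(a)-g(vj)=g(a).
 \end{aligned}
\]
Expanding $I_h(w;uv)$ in both orders by the chain rule, and using the
statements $(u;w)$ and $(u;w\mid v)$ of $\Sigma_0$, we find that
$I_h(v;w\mid u)=I_h(v;w)$. Hence
\[
 I_h(v;uw)=I_h(v;u)+I_h(v;w)=2g(a).
\]
Now~\eqref{eq:basic} and Proposition~\ref{prop:doubling}(i) yield
\[
 g(v)\ge I_g(v;uw\mid Z_{2L}a)=I_h(v;uw\mid Z_{2L})=2^{K+1}g(a).
\]
As $K=2^{n-7}$, the first assertion holds with $b=v$.

Every summand of $g$ is a multiple of $g$, so a summand vanishing at $a$
is zero. Thus $g/g(a)$ is $a$-reduced, and $\log_2\lambda_n>2^{n-7}$.

For the upper bound, write an arbitrary $a$-reduced polymatroid as a sum
of extreme polymatroids $g'$. Each has $g'(a)>0$, so
Lemma~\ref{lem:hadamard} gives $g'(b)\le2^{2^n-2}g'(a)$ for every $b$.
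Adding these inequalities proves $\lambda_n\le2^{2^n-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polytope}]
An integer-valued positive multiple of $g$ is at least one at $a$,
which gives the first assertion.

We next observe that $g(i\mid N\setminus i)=0$ for every $i$.
If this value were $c>0$, then $cC_i$ would be a summand of $g$ by
Lemma~\ref{lem:standard}(i). Then $g$ would be a multiple of $C_i$,
although it is positive at both $a$ and $b$. On $B(g)$, the coordinate
$x_i$ ranges from $g(i\mid N\setminus i)$ to $g(i)$
\cite[Chapter~44]{Schrijver}. The widths in directions $a$ and $b$ are
therefore $g(a)$ and $g(b)$.

We use the standard fact that a Minkowski decomposition of $B(g)$ has
the form $B(g_1)+B(g_2)$, where $g_1,g_2$ are submodular, vanish at the
empty set, and have sum $g$; see~\cite{LPP}. After translating the two
polytopes in opposite directions, we may assume that
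$g_1(i\mid N\setminus i)=0$ for all $i$. The same then holds for $g_2$,
so both are polymatroids by Lemma~\ref{lem:standard}(i).
Since $g$ is extreme, both are multiples of $g$.
\end{proof}

\section{Approximate implication}\label{sec:relax}

Every track gives an implication. Put
\begin{equation}\label{eq:implication}
 \Sigma=\Sigma_0\cup\{(v;uw\mid Z_0)\},\qquad
 \tau=(v;uw\mid Z_{2L}).
\end{equation}
Proposition~\ref{prop:doubling}(i) shows that $\Sigma\Rightarrow\tau$.
Moreover, if $h$ satisfies $\Sigma_0$ and $\rho_v(Z_0)=2$, then
\begin{equation}\label{eq:amplify}
 h(\Sigma)=2,\qquad h(\tau)=2^{|P|}h(\Sigma).
\end{equation}
We apply this first to the Gray track, and then to a sparser track
whose model slices can be realized by random variables.

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Take $m=n-3$ and the polymatroid $F$ of Proposition~\ref{prop:realize}.
The Gray track has $|P|=2^{n-6}$, so~\eqref{eq:amplify} gives the lower
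bound.

For the upper bound, let $\Sigma\Rightarrow\tau$ be any implication on
$n$ elements. Both sides of~\eqref{eq:relax} are linear in $h$.
By Lemmas~\ref{lem:standard}(ii) and~\ref{lem:hadamard}, we may
therefore assume that $h$ is integer-valued and $h(N)\le2^{2^n-2}$.
If $h(\Sigma)=0$, then $h(\tau)=0$. Otherwise $h(\Sigma)\ge1$, and
\eqref{eq:basic} gives $h(\tau)\le2^{2^n-2}h(\Sigma)$.
\end{proof}

For the realization by random variables, each address will unlock a
prescribed key. We need the union of two consecutive addresses to unlock
their two keys and no others. The next lemma achieves this by appending
to the Gray code a short check from a cover-free family~\cite{EFF}.

\begin{lemma}\label{lem:addresses}
For all sufficiently large $n$, there are an integer
$L\ge2^{n-6}/n^{26}$ and nonempty subsets $W_0,\ldots,W_L$ of a set $Y$
with $n-4$ elements such that
\begin{enumerate}
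\item $W_s\subseteq W_t$ only if $s=t$;
\item $W_s\subseteq W_tW_{t+1}$ only if $s\in\{t,t+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\lceil26\log_2n\rceil$ and $m=n-4-\ell$, and assume that
$m\ge2$. Let $G_0,\ldots,G_L$ be the Gray code on $\{y_1,\ldots,y_m\}$.
Then $L=2^m-1\ge2^{m-1}\ge2^{n-6}/n^{26}$. Give $G_t$ the color
\[
 \gamma_t=\Bigl(|G_t|,\ \sum_{y_j\in G_t}j\bmod m\Bigr).
\]
The number of possible colors is $m(m+1)$, which lies between $3$
and $n^2$.

For each possible color $\gamma$, choose a subset $E_\gamma$ of $\ell$
further elements, including each element independently with probability
$1/3$. For three distinct colors, the probability that
$E_\gamma\subseteq E_{\gamma'}E_{\gamma''}$ is $(23/27)^\ell$.
This is at most $n^{-6}$, since $(27/23)^{13}>8$. There are fewer than
$n^6$ triples, so we can fix a choice in which no such inclusion holds.
As there are at least three colors, no $E_\gamma$ is contained in
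another, and none is empty. Put $W_t=G_t\cup E_{\gamma_t}$.

If $W_s\subseteq W_t$, then $\gamma_s=\gamma_t$ and $G_s\subseteq G_t$.
The two sets $G_s,G_t$ have the same size, so $s=t$.

Suppose that $W_s\subseteq W_tW_{t+1}$. Then $\gamma_s=\gamma_{t'}$ for
some $t'\in\{t,t+1\}$, and $G_s$ is contained in the larger set $G^+$
of the two sets $G_t,G_{t+1}$. If $G_{t'}=G^+$, equality of sizes gives
$s=t'$. Otherwise $G_s$ and $G_{t'}$ each arise from $G^+$ by deleting
one element. The indices of the deleted elements agree modulo $m$,
so again $s=t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropic}]
Take $Y$ and $W_0,\ldots,W_L$ from Lemma~\ref{lem:addresses}.
Consider the track with
\[
 Z_{2t}=W_t,\qquad Z_{2t+1}=W_tW_{t+1},\qquad
 P=\{1,3,\ldots,2L-1\}.
\]
Thus $|P|=L$, $k(2t)=t$, and $k(2t+1)=t+1$.

Put $d=2^L$, and let $\xi,\eta,\alpha,\beta$ be independent uniform
vectors in $\F_2^d$. Define
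\[
 X_u=\xi+\alpha,\qquad X_v=(\xi,\eta),\qquad
 X_w=\eta+\beta,\qquad X_a=\xi_1.
\]
For $0\le t\le L$, let $K_t=(U_t,D_t)$, where
\[
 \begin{aligned}
 U_t&=(\alpha_j,\beta_j:\ 1\le j\le2^t),\\
 D_t&=(\xi_{2^s+j}+\eta_j,\ \eta_{2^s+j}+\xi_j:\
        t\le s<L,\ 1\le j\le2^s).
 \end{aligned}
\]
The list $U_t$ grows with $t$, while $D_t$ shrinks.

We distribute these keys by additive secret sharing~\cite{ISN}.
Independently for each $t$, split $K_t$ into binary vectors indexed by
$W_t$, chosen uniformly subject to having sum $K_t$. For $y\in Y$, let
$X_y$ be the list of all vectors indexed by $y$. Let $h$ be the entropy
function of the resulting $n$ variables. Any proper subfamily of the
vectors used for one key is uniform and independent of
$\xi,\eta,\alpha,\beta$ and of the vectors used for the other keys.
Hence $(X_y)_{y\in Z}$ is equivalent to the keys $K_t$ with
$W_t\subseteq Z$, together with randomness independent of
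$\xi,\eta,\alpha,\beta$. By Lemma~\ref{lem:addresses}, the slice at
$Z_{2t}$ is obtained by conditioning on $(U_t,D_t)$, and the slice at
$Z_{2t+1}$ by conditioning on $(U_{t+1},D_t)$.

Write $\xi^t$ and $\eta^t$ for the first $2^t$ coordinates of $\xi$ and
$\eta$. Taking $s=t,\ldots,L-1$ in turn, we recover all of $(\xi,\eta)$
from $(\xi^t,\eta^t,D_t)$. Both lists have $2d$ bits, so
$\xi^t,\eta^t,D_t$ are independent and uniform. Let $R_u^t$ and $R_w^t$
be the last $d-2^t$ coordinates of $X_u$ and $X_w$. They are uniform,
independent of each other, and jointly independent of $(\xi,\eta,U_t)$.

Given $(U_t,D_t)$, the variables $X_u,X_v,X_w$ are equivalent to
\[
 (\xi^t,R_u^t),\qquad(\xi^t,\eta^t),\qquad(\eta^t,R_w^t),
\]
respectively. Therefore, for $A\subseteq T$,
\[
 h(A\mid Z_{2t})=2^t(C_{uv}+C_{vw})(A)+(d-2^t)\,|A\cap\{u,w\}|.
\]
For $t<L$, the entries of $D_t$ with $s=t$ make each of $\xi^{t+1}$ and
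$\eta^{t+1}$ equivalent to $(\xi^t,\eta^t)$. Given $(U_{t+1},D_t)$,
the three variables are thus equivalent to
\[
 (\xi^t,\eta^t,R_u^{t+1}),\qquad(\xi^t,\eta^t),\qquad
 (\xi^t,\eta^t,R_w^{t+1}),
\]
and consequently
\[
 h(A\mid Z_{2t+1})=2^{t+1}C_T(A)+(d-2^{t+1})\,|A\cap\{u,w\}|.
\]
These are the model slices~\eqref{eq:model} plus additive terms.
The constant at $v$ is always zero, and the constants at $u$ and $w$
agree at $Z_{2t+1}$ and $Z_{2t+2}$. By
Proposition~\ref{prop:doubling}(ii), $h$ satisfies $\Sigma_0$ and has
$\rho_v(Z_0)=2$. Assertion (i) now follows from~\eqref{eq:implication}
and~\eqref{eq:amplify}.

For (ii), note that $X_a=\xi^0$ is a uniform bit independent of $K_0$.
It is determined by $X_v$, and also by $X_u$ and $K_0$. Thus $h(a)=1$,
and $h$ satisfies $(a;Z_0)$, $(a;a\mid Z_0u)$, and $(a;a\mid Z_0v)$.
Let $g$ be a polymatroid satisfying these statements and $\Sigma_0$.
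The first and third statements give $I_g(v;a\mid Z_0)=g(a)$.
The second gives $I_g(v;a\mid Z_0u)=0$, by~\eqref{eq:basic} and
symmetry. By the chain rule,
\[
 I_g(v;uw\mid Z_0)\ge I_g(v;u\mid Z_0)
 =I_g(v;ua\mid Z_0)\ge I_g(v;a\mid Z_0)=g(a).
\]
Proposition~\ref{prop:doubling}(i) and~\eqref{eq:basic} give
$g(v)\ge I_g(v;uw\mid Z_{2L})\ge2^Lg(a)$, which is (ii) with $b=v$.
\end{proof}

Two finer questions remain open. First, our bounds place
$2^{-n}\log_2\lambda_n$ between $2^{-7}$ and $1$, and
$2^{-n}\log_2\kappa_n$ between $2^{-6}$ and $1$, but they do not
determine the leading constants. Second, we do not know whether
Theorem~\ref{thm:entropic} holds with $L=\Omega(2^n)$.
A better choice of addresses in Lemma~\ref{lem:addresses} cannot achieve
this, because the sets $W_t$ form an antichain and so number
$O(2^n/\sqrt n)$ by Sperner's theorem. The Gray track avoids this
restriction by passing through all levels of the Boolean lattice,
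but we have not shown that the polymatroid of
Proposition~\ref{prop:realize} is an entropy function.

\section*{Declaration of generative AI and AI-assisted technologies}
This manuscript, including its proofs, was written by a large language
model. The arguments do not rely on computer calculations.

\begin{thebibliography}{99}

\bibitem{BGILS}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, and T.~Schwarcz,
Monotonic decompositions of submodular set functions,
\emph{SIAM J. Discrete Math.} \textbf{40} (2026), 308--335.

\bibitem{Csirmaz97}
L.~Csirmaz, The size of a share must be large,
\emph{J. Cryptology} \textbf{10} (1997), 223--231.

\bibitem{Csirmaz26}
L.~Csirmaz, On the supremum of singleton ratios in submodular functions,
arXiv:2604.23634, 2026.

\bibitem{Edmonds}
J.~Edmonds, Submodular functions, matroids, and certain polyhedra,
in \emph{Combinatorial Structures and Their Applications},
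Gordon and Breach, 1970, 69--87.

\bibitem{EFF}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi,
Families of finite sets in which no set is covered by the union of two
others, \emph{J. Combin. Theory Ser. A} \textbf{33} (1982), 158--166.

\bibitem{Forman}
R.~Forman, Morse theory and evasiveness,
\emph{Combinatorica} \textbf{20} (2000), 489--504.

\bibitem{HY}
M.~Haiman and Y.~Yao, Irreducibility of generalized permutohedra,
supermodular functions, and balanced multisets, preprint, 2023.

\bibitem{ISN}
M.~Ito, A.~Saito, and T.~Nishizeki,
Secret sharing scheme realizing general access structure,
in \emph{Proc. IEEE Globecom}, 1987, 99--102.

\bibitem{KS}
B.~Kenig and D.~Suciu,
Integrity constraints revisited: from exact to approximate implication,
\emph{Log. Methods Comput. Sci.} \textbf{18} (2022), no.~1.

\bibitem{Knuth}
D.~E. Knuth, \emph{The Art of Computer Programming}, Vol.~4A,
Addison-Wesley, 2011.

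\bibitem{LPP}
G.~Loho, A.~Padrol, and G.~Poullot,
Many rays of the submodular cone, preprint, 2025.

\bibitem{Nguyen}
H.~Q. Nguyen, Semimodular functions and combinatorial geometries,
\emph{Trans. Amer. Math. Soc.} \textbf{238} (1978), 355--383.

\bibitem{Schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and
Efficiency}, Springer, 2003.

\bibitem{Studeny}
M.~Studen\'y, \emph{Probabilistic Conditional Independence Structures},
Springer, 2005.

\bibitem{WWY}
G.~Wang, L.~Wang, and J.~Yue,
Submodular decompositions: a bounded-variation counterexample and an
exact planar cut formula, arXiv:2610.40032, 2026.

\bibitem{Yeung}
R.~W. Yeung, \emph{Information Theory and Network Coding},
Springer, 2008.

\end{thebibliography}

\end{document}
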